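\documentclass[runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\elec}{\mathcal{E}}
\newcommand{\umax}{u_{\max}}
\newcommand{\cP}{\mathbf{P}}
\newcommand{\cNP}{\mathbf{NP}}
\newcommand{\ccoNP}{\mathbf{coNP}}
\newcommand{\cPLS}{\mathbf{PLS}}

\begin{document}
\title{Exact Proportional Justified Representation in Pseudo-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We ask whether proportional justified representation (PJR) can be achieved exactly and efficiently in participatory budgeting with additive utilities. The problem contains Knapsack, and the known polynomial-time rules guarantee only relaxations of it. First, we give a rule that satisfies PJR exactly, for any number of voters and arbitrary costs, in time polynomial in the input length and the largest utility. The rule is a local search over outcomes paid for by their supporters. Detecting a violation of PJR is intractable, but we show that every violation implies an improvement of a special shape, which dynamic programming can find. Second, we treat large numbers. We obtain a fully polynomial approximation scheme for cost utilities, and we place the problem in $\cPLS$ when only the costs are small. Third, we prove that the neighboring axiom FPJR is strongly $\cNP$-hard to satisfy. Together with recent hardness results for EJR and FJR, this shows that, unless $\cP=\cNP$, PJR is the only one of the four axioms with a pseudo-polynomial algorithm.

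\keywords{Participatory Budgeting \and Justified Representation \and Local Search}
\end{abstract}

\section{Introduction}

In participatory budgeting (PB), residents vote on which projects a common budget should fund. A basic fairness requirement is that a group of like-minded voters should be served at least as well as if it had spent its own share of the money. The \emph{justified representation} axioms make this requirement precise. They were first stated for committee elections with approval preferences, where Aziz et al.~\cite{aziz2017} introduced \emph{Extended Justified Representation (EJR)} and S\'anchez-Fern\'andez et al.~\cite{sanchez2017} introduced \emph{Proportional Justified Representation (PJR)}. In that setting the algorithmic picture is now very good: \emph{Fully Justified Representation (FJR)} \cite{frank2026} and even the core \cite{becker2026} can be achieved in polynomial time.

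The picture changes once projects differ in both cost and value. Aziz, Lee, and Talmon~\cite{aziz2018pb} carried PJR over to PB with cost utilities, under the name BPJR-L. They showed that it is always satisfiable but $\cNP$-hard to satisfy, even for one voter. Peters et al.~\cite{peters2021} and Los et al.~\cite{los2022} defined the axioms for general additive utilities, where the one-voter case is Knapsack. The literature has responded by relaxing the axioms, typically by one project \cite{aziz2018pb,brill2023,los2022,peters2021}. Recently, Neoh and Teh~\cite{neoh2026} achieved FJR up to one project in polynomial time, and Skowron~\cite{skowron2026} proved that the core up to one project is non-empty. For a group that can afford only a few projects, however, one project may be most of its entitlement.

Knapsack is easy when the numbers are small, so its hardness does not by itself justify giving up exact guarantees. Baharav, de Raaij, and Totschnig~\cite{baharav2026} therefore began to map out when the exact axioms are tractable. They settled the case of constantly many voters. For many voters, they proved that FJR is strongly $\cNP$-hard, and Boehmer et al.~\cite{boehmer2026} have since proved the same for EJR. This leaves PJR. Baharav et al.\ show that it is achievable in polynomial time for unit costs, but that no sequential rule with bounded lookahead achieves it in general, even when costs and utilities are bounded by constants. They ask whether local search can get past this barrier.
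\begin{center}
\textbf{Question 1.} Can PJR be satisfied exactly, for any number of voters,\\ in pseudo-polynomial time?
\end{center}

Scores reported by voters usually come from a short scale, so a positive answer would cover them. Under cost utilities, on the other hand, utilities are amounts of money and may be large.
\begin{center}
\textbf{Question 2.} What remains possible when utilities are large?
\end{center}

Finally, the three axioms belong to a family of four. The fourth, \emph{Full Proportional Justified Representation (FPJR)} \cite{kalayci2025}, lies between PJR and FJR and is not covered by the hardness results above.
\begin{center}
\textbf{Question 3.} Does any stronger axiom in this family admit a pseudo-polynomial algorithm?
\end{center}

\subsection{Contributions}

In Section~\ref{sec:main}, we answer \textbf{Question 1} positively. The \emph{Funded Exchange Rule} satisfies PJR on every instance, and its running time is polynomial in the input length and the largest utility (Theorem~\ref{thm:main}). Costs may be arbitrary numbers written in binary. In particular, BPJR-L can be satisfied in pseudo-polynomial time. The rule is a local search, so it also answers the question of Baharav et al.\ for PJR.

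In Section~\ref{sec:large}, we turn to \textbf{Question 2}. For cost utilities, we guarantee every group a $(1-\varepsilon)$-fraction of its entitlement in time polynomial in the input length and $1/\varepsilon$ (Theorem~\ref{thm:fptas}). For small costs and arbitrary utilities, we show that the problem lies in $\cPLS$ (Theorem~\ref{thm:pls}). We do not obtain a polynomial-time algorithm in this last case, but it cannot be $\cNP$-hard unless $\cNP=\ccoNP$. Thus, unless $\cNP=\ccoNP$, hardness of PJR requires both large costs and large utilities, just as it does for one voter. Table~\ref{tab:pjr} summarizes the results.

\begin{table}[htbp]
\centering
\caption{Complexity of Satisfying PJR for a General Number of Voters}
\label{tab:pjr}
\setlength{\tabcolsep}{7pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\toprule
\textbf{Utilities \textbackslash{} Costs} & \textbf{Unit} & \textbf{Constant or Polynomial} & \textbf{General}\\
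\midrule
\textbf{Approval} & $\cP$ & $\cP$ \cite{peters2021} & $\cP$ \cite{peters2021}\\
\textbf{Constant or Polynomial} & $\cP$ \cite{baharav2026} & $\cP$ (Theorem~\ref{thm:main}) & $\cP$ (Theorem~\ref{thm:main})\\
\textbf{General} & $\cP$ \cite{baharav2026} & $\cPLS$ (Theorem~\ref{thm:pls}) & $\cNP$-hard \cite{aziz2018pb,peters2021}\\
\bottomrule
\end{tabular}
\end{table}

In Section~\ref{sec:fpjr}, we answer \textbf{Question 3} negatively by proving that FPJR is strongly $\cNP$-hard to satisfy (Theorem~\ref{thm:fpjr}). This completes the classification of the four axioms for inputs written in unary (Corollary~\ref{cor:four}).

Several ingredients of the rule come from earlier work. Letting voters pay from equal budgets is the idea behind priceability \cite{peters2020,peters2021}. Restricting payment to voters above a utility threshold is the idea behind the Expanding Approvals Rule \cite{azizlee2020,baharav2026}. Local search has been used for approval committees in \cite{aziz2018complexity,becker2026}, and searching an exponentially large neighborhood by dynamic programming is a standard technique \cite{ahuja2002}. Our contribution is an objective and a neighborhood such that the neighborhood can be searched efficiently and contains an improvement whenever exact PJR fails.

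\section{Preliminaries}

We use the model of \cite{baharav2026,peters2021}, and we write $\mathbb N=\{0,1,2,\dots\}$ and $\mathbb N^+=\mathbb N\setminus\{0\}$.

\subsection{Combinatorial Participatory Budgeting}

An instance $\elec=(N,C,B,\cost,(u_i)_{i\in N})$ has a set $N$ of $n$ \emph{voters}, a set $C$ of $m$ \emph{alternatives}, a \emph{budget} $B\in\mathbb N^+$, costs $\cost\colon C\to\mathbb N^+$, and utilities $u_i\colon C\to\mathbb N$. Costs and utilities extend additively to sets. An \emph{outcome} $W\subseteq C$ is \emph{feasible} if $\cost(W)\le B$. A \emph{voting rule} returns a feasible outcome for each instance. An instance has \emph{cost utilities} if $u_i(c)\in\{0,\cost(c)\}$ for all $i$ and $c$.

Let $\umax$ be the largest value $u_i(c)$, and let $|\elec|$ be the length of the binary encoding of $\elec$. Utilities, or costs, are \emph{polynomial} if they are bounded by a fixed polynomial in $|\elec|$. In our algorithms we assume that no alternative costs more than $B$, since such alternatives can be deleted. We also assume that $\cost(C)>B$ and $\umax\ge1$, since the problem is otherwise trivial. Polynomial costs then imply that $B$ is polynomial.

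\subsection{Justified Representation}

A non-empty group $S\subseteq N$ \emph{affords} $T\subseteq C$ if $\cost(T)\le B|S|/n$. We write
\[
u_S^{\vee}(W)=\sum_{c\in W}\max_{i\in S}u_i(c)
\qquad\text{and}\qquad
u_S^{\wedge}(T)=\sum_{c\in T}\min_{i\in S}u_i(c).
\]

\begin{definition}
An outcome $W$ satisfies the following axioms if the stated inequality holds whenever a group $S$ affords a set $T$:
\begin{alignat*}{2}
&\textbf{PJR}\text{ \cite{los2022,sanchez2017}:}\qquad & u_S^\vee(W)&\ge u_S^\wedge(T),\\
&\textbf{FPJR}\text{ \cite{baharav2026,kalayci2025}:}\qquad & u_S^\vee(W)&\ge \min\nolimits_{i\in S}u_i(T),\\
&\textbf{EJR}\text{ \cite{aziz2017,peters2021}:}\qquad & \max\nolimits_{i\in S}u_i(W)&\ge u_S^\wedge(T),\\
&\textbf{FJR}\text{ \cite{peters2021}:}\qquad & \max\nolimits_{i\in S}u_i(W)&\ge \min\nolimits_{i\in S}u_i(T).
\end{alignat*}
A voting rule satisfies an axiom if all of its outcomes do.
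\end{definition}

We have $u_S^\vee(W)\ge\max_{i\in S}u_i(W)$ and $\min_{i\in S}u_i(T)\ge u_S^\wedge(T)$. Hence FJR implies EJR and FPJR, and each of these implies PJR. Every instance has a feasible outcome satisfying FJR~\cite{peters2021}, so all four axioms are satisfiable.

\section{PJR for Polynomial Utilities}\label{sec:main}

In this section we prove the main result.

\begin{theorem}\label{thm:main}
A feasible outcome satisfying PJR can be computed with $O(n^3m^5\umax^2)$ arithmetic operations on integers of $O(\log(nmB\umax))$ bits. In particular, it can be computed in polynomial time for polynomial utilities and general costs.
\end{theorem}

The strategy is as follows. We maintain an outcome together with a record of who pays for what. Each selected alternative is valued at a utility that all of its payers have for it. If a group witnesses a violation of PJR, it can raise the total value by taking back some of its money and spending it on alternatives it agrees on.

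We cannot search for this group directly, because checking PJR is $\ccoNP$-complete even for approval committees~\cite{aziz2018complexity}. However, the total value rises even if each new alternative is acceptable only to the voters who pay for it. We therefore list the money in one fixed order and the alternatives in another, and we match the two lists from left to right, as in the northwest-corner rule for transportation problems. A group that agrees on a set can pay for it in \emph{any} order, so the fixed orders lose no violation. At the same time, they make the search a dynamic program.

\subsection{Fundings and Exchanges}

To keep all amounts integral, we give each voter $B$ \emph{coins} and set $\price(c)=n\cdot\cost(c)$. Thus $S$ affords $T$ exactly when $\price(T)\le B|S|$.

\begin{definition}[Funding]\label{def:funding}
A \emph{funding} $F=(W,v,p)$ consists of an outcome $W$, values $v\colon W\to\mathbb N^+$, and payments $p_i(c)\in\mathbb N$ for $i\in N$ and $c\in W$, such that
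\begin{enumerate}
\item $\sum_{i\in N}p_i(c)=\price(c)$ for all $c\in W$,
\item $\sum_{c\in W}p_i(c)\le B$ for all $i\in N$, and
\item $u_i(c)\ge v(c)$ whenever $p_i(c)>0$.
\end{enumerate}
Its \emph{total value} is $\Phi(F)=\sum_{c\in W}v(c)$.
\end{definition}

Conditions 1 and 2 give $\price(W)\le nB$, so $W$ is feasible. Every $c\in W$ has a payer, so Condition 3 gives $0\le\Phi(F)\le m\umax$.

Fix a funding $F$. We divide the coins into \emph{deposits}, each with an \emph{owner}, an \emph{amount}, and a \emph{source}. Every positive payment $p_i(c)$ is a deposit with owner $i$, amount $p_i(c)$, and source $c$. If voter $i$ has unspent coins, they form one further deposit with owner $i$ and source $\bot$. We set $v(\bot)=0$. The deposits of each voter add up to exactly $B$.

Number the deposits $1,\dots,J$, where $J\le n(m+1)$, so that \emph{deposits with the same source are consecutive}. Let $o(j)$, $a(j)$, and $s(j)$ be the owner, amount, and source of deposit $j$. Also fix an arbitrary order on $C$.

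An \emph{offer} is a pair $(c,t)$ with $c\in C\setminus W$ and $t\in\{u_i(c):i\in N\}\setminus\{0\}$. Its value is $t$ and its price is $\price(c)$. There are at most $nm$ offers. Voter $i$ \emph{accepts} $(c,t)$ if $u_i(c)\ge t$.

\begin{definition}[Exchange]\label{def:exchange}
An \emph{exchange} is a sequence of steps acting on a state $(j,e,\delta,g)$. Here $j$ is the last deposit withdrawn, $e$ is the last offer opened, $\delta$ is the \emph{balance}, and $g$ is the \emph{gain}. The initial state is $(0,\mathrm{none},0,0)$. There are two kinds of steps.
\begin{itemize}
\item \textbf{Withdraw} a deposit $j'>j$. This is permitted if $e=\mathrm{none}$ or $o(j')$ accepts $e$. The new balance is $\min\{\delta,0\}+a(j')$. If $j=0$ or $s(j')\ne s(j)$, the gain decreases by $v(s(j'))$. Otherwise the gain is unchanged.
\item \textbf{Open} an offer $(c,t)$. This is permitted if $j\ge1$, $\delta\ge0$, voter $o(j)$ accepts $(c,t)$, and either $e=\mathrm{none}$ or $c$ comes strictly after the alternative of $e$. The new balance is $\delta-\price(c)$, and the gain increases by $t$.
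\end{itemize}
An exchange is \emph{improving} if it ends with $\delta\ge0$ and $g>0$. A funding is \emph{stable} if it has no improving exchange.
\end{definition}

A negative balance is the amount still owed for the last offer. A positive balance is what is left of the last deposit. This remainder is dropped at the next withdrawal, because its owner need not accept the offers that come later.

Since withdrawals proceed in increasing order and equal sources are consecutive, each source that is used is charged exactly once. Hence
\begin{equation}\label{eq:gain}
g=\sum_{(c,t)\text{ opened}}t\;-\;\sum_{c\in D}v(c),
\end{equation}
where $D\subseteq W$ is the set of alternatives that are the source of a withdrawn deposit.

\begin{lemma}\label{lem:sound}
Given a funding $F$ and an improving exchange with gain $g$, we can construct a funding $F'$ with $\Phi(F')=\Phi(F)+g$ using $O(nm)$ arithmetic operations.
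\end{lemma}

\begin{proof}
Let $D$ be as in \eqref{eq:gain}. Remove $D$ from $W$, and keep the values and payments of $W\setminus D$. For each opened offer $(c,t)$, add $c$ with value $t$. These alternatives are distinct and lie outside $W$.

We assign their payments by following the exchange. Let $\delta$ be the balance before a step. When $j'$ is withdrawn and $\delta<0$, we pay $\min\{a(j'),-\delta\}$ coins from $j'$ to the last opened alternative. When $j'$ is withdrawn and $\delta\ge0$, we pay nothing. When $(c,t)$ is opened, we pay $\min\{\delta,\price(c)\}$ coins from the last withdrawn deposit to $c$.

By induction, the following hold after every step, where $\delta$ is now the new balance:
\begin{enumerate}
\item[(i)] The last opened alternative, if any, lacks exactly $\max\{-\delta,0\}$ coins. All earlier ones are fully paid.
\item[(ii)] No deposit has paid more than its amount, and the last withdrawn deposit has $\max\{\delta,0\}$ coins left.
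\end{enumerate}
Indeed, a withdrawal first covers the outstanding debt and retains the rest. An opening occurs only when there is no debt, and it uses what is left of the last deposit, up to the new price.

The exchange ends with $\delta\ge0$, so by (i) all new alternatives are fully paid. Every withdrawn deposit has its source in $D\cup\{\bot\}$ and is therefore not needed for $W\setminus D$. By (ii), no voter pays more than the sum of her deposits, which is $B$. The conditions on the two steps ensure that a deposit pays only for offers that its owner accepts. Thus we obtain a funding, and \eqref{eq:gain} gives its total value. The exchange has at most $J+m$ steps, which gives the bound on the work. \qed
\end{proof}

\subsection{Stable Fundings Satisfy PJR}

Although exchanges must follow the two fixed orders, they capture every improvement on which the payers agree.

\begin{lemma}\label{lem:complete}
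Let $A$ be a set of deposits, and let $X$ be a set of offers for distinct alternatives. Suppose that
\begin{enumerate}
\item the owner of every deposit in $A$ accepts every offer in $X$,
\item the total amount of $A$ is at least the total price of $X$, and
\item the total value of $X$ exceeds the total value of the distinct sources of deposits in $A$.
\end{enumerate}
Then there is an improving exchange.
\end{lemma}

\begin{proof}
By the third assumption $X$ is non-empty, so by the second $A$ is non-empty. Withdraw the first deposit of $A$. From then on, withdraw the next deposit of $A$ if the balance is negative, and open the next offer of $X$ otherwise. Stop when the balance is non-negative and all of $X$ has been opened.

Every withdrawal takes place at a balance of at most $0$. Hence the balance always equals the amount withdrawn minus the price of the opened offers. By the second assumption, a further deposit of $A$ is therefore available whenever the balance is negative. By the first assumption, all steps are permitted. By \eqref{eq:gain} and the third assumption, the final gain is positive. \qed
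\end{proof}

\begin{proposition}\label{prop:stable}
Let $(W,v,p)$ be a stable funding. Then
\begin{enumerate}
\item[(a)] $W$ satisfies PJR, and
\item[(b)] for every $c\notin W$, the voters with $u_i(c)>0$ have fewer than $\price(c)$ unspent coins in total.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), suppose that $S$ affords $T$ and that $u_S^\vee(W)<u_S^\wedge(T)$. Write $\alpha(c)=\min_{i\in S}u_i(c)$, and define
\begin{align*}
D&=\{c\in W\setminus T:\ p_i(c)>0\text{ for some }i\in S\},\\
X&=\{(c,\alpha(c)):\ c\in T\setminus W,\ \alpha(c)>0\}.
\end{align*}
Let $A$ be the set of deposits with owner in $S$ and source in $D\cup\{\bot\}$. We check the three assumptions of Lemma~\ref{lem:complete}.

The first holds by the definition of $\alpha$. For the second, every deposit of a voter in $S$ that is not in $A$ has its source in $T\cap W$. The total amount of $A$ is therefore at least
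\[
B|S|-\price(T\cap W)\ \ge\ \price(T)-\price(T\cap W)\ =\ \price(T\setminus W).
\]
For the third, every $c\in D$ has a payer in $S$, so $\max_{i\in S}u_i(c)\ge v(c)$. Since $D$ and $T\cap W$ are disjoint subsets of $W$,
\[
\sum_{c\in D}v(c)+\sum_{c\in T\cap W}\alpha(c)\ \le\ u_S^\vee(W)\ <\ u_S^\wedge(T)\ =\ \sum_{c\in T\setminus W}\alpha(c)+\sum_{c\in T\cap W}\alpha(c).
\]
Thus the total value of $X$ exceeds $\sum_{c\in D}v(c)$. Lemma~\ref{lem:complete} now yields an improving exchange, contradicting stability.

For (b), suppose that the claim fails for $c$. Let $A$ consist of the deposits with source $\bot$ whose owners have positive utility for $c$, and let $t$ be the smallest of these utilities. Lemma~\ref{lem:complete} applies with $X=\{(c,t)\}$ and again contradicts stability. \qed
\end{proof}

Part (b), together with Definition~\ref{def:funding}, says that $W$ is also priceable in the sense of \cite{peters2021}, with each voter's budget equal to $B/n$.

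\subsection{Funded Exchange Rule and Efficient Outcome Computation}

There are exponentially many exchanges, and an exchange may replace any number of alternatives. However, its future depends only on its current state.

\begin{lemma}\label{lem:dp}
Given a funding, we can find an improving exchange, or determine that there is none,
\begin{enumerate}
\item[(a)] with $O(n^3m^4\umax)$ arithmetic operations, and also
\item[(b)] with $O(n^4m^3B)$ arithmetic operations.
\end{enumerate}
All numbers involved have $O(\log(nmB\umax))$ bits.
\end{lemma}

\begin{proof}
In every exchange, $|g|\le m\umax$ by \eqref{eq:gain}. Moreover, $-nB\le\delta\le B$, since amounts are at most $B$, prices are at most $nB$, and offers are opened only at non-negative balances. There are $O(n^2m^2)$ pairs $(j,e)$, and $O(nm)$ steps are possible from each state. Every step strictly increases the sum of $j$ and the position of the alternative of $e$, where $e=\mathrm{none}$ has position $0$. We process the pairs $(j,e)$ in increasing order of this sum.

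For (a), let $M[j,e,g]$ be the largest balance of an exchange that ends with the given $j$, $e$, and $g$, or $-\infty$ if there is no such exchange. Consider two exchanges that end with the same $(j,e,g)$ and with balances $\delta\le\delta'$. Any step permitted after the first is also permitted after the second, because the only condition on the balance is that it be non-negative. The step leads to the same new triple in both cases. It also preserves the order of the balances, because $\min\{\delta,0\}+a(j')$ and $\delta-\price(c)$ are non-decreasing in $\delta$.

It therefore suffices to keep the largest balance for each triple. We start from $M[0,\mathrm{none},0]=0$, apply all permitted steps to each finite entry, and keep the maximum in each target entry. An improving exchange exists if and only if $M[j,e,g]\ge0$ for some $g>0$, and we recover one by storing predecessors. The table has $O(n^2m^3\umax)$ entries, which gives the bound.

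For (b), let $M'[j,e,\delta]$ be the largest gain of an exchange that ends with the given $j$, $e$, and $\delta$. The current gain affects neither which steps are permitted nor how they change the state, so $M'$ can be filled in the same order. An improving exchange exists if and only if $M'[j,e,\delta]>0$ for some $\delta\ge0$. This table has $O(n^3m^2B)$ entries. \qed
\end{proof}

\begin{definition}[Funded Exchange Rule (FER)]
Start from the funding with $W=\emptyset$. While the current funding has an improving exchange, find one by Lemma~\ref{lem:dp}(a) and apply it by Lemma~\ref{lem:sound}. Return the outcome of the final funding.
\end{definition}

\begin{proof}[Theorem~\ref{thm:main}]
The total value is an integer between $0$ and $m\umax$, and it increases in every round. Hence FER stops after at most $m\umax$ rounds. Each round takes $O(n^3m^4\umax)$ operations by Lemmas~\ref{lem:sound} and~\ref{lem:dp}. The final funding is stable, so its outcome is feasible and satisfies PJR by Proposition~\ref{prop:stable}. \qed
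\end{proof}

The final funding is also a certificate: anyone can use Lemma~\ref{lem:dp} to check that it is stable, and hence that PJR holds.

\section{PJR for General Utilities}\label{sec:large}

For general utilities, FER still satisfies PJR, but the bound of Theorem~\ref{thm:main} may be exponential. We give three results for this case. The first shows that large utilities are harmless if there are few distinct ones. In contrast, EJR is $\cNP$-hard with only two distinct positive utilities~\cite{boehmer2026}.

\begin{corollary}\label{cor:few}
For every fixed $d$, an outcome satisfying PJR can be computed in polynomial time on instances with at most $d$ distinct positive utilities and general costs.
\end{corollary}

\begin{proof}
Every value $v(c)$ that FER assigns is one of the $d$ utilities. So the total value takes at most $(m+1)^d$ different values, which bounds the number of rounds. By \eqref{eq:gain}, the gain takes at most $(2m+1)^d$ different values. Storing only the finite entries of the table $M$ therefore makes each round polynomial. \qed
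\end{proof}

\subsection{Approximation Schemes}

Rounding the utilities, as for Knapsack~\cite{ibarra1975}, gives an additive guarantee. For cost utilities it becomes multiplicative for all groups at once, because groups with small claims are served exactly.

\begin{theorem}\label{thm:fptas}
Given an instance and a rational $\varepsilon\in(0,1)$, we can compute, in time polynomial in the input length and $1/\varepsilon$,
\begin{enumerate}
\item[(a)] a feasible outcome $W$ with $u_S^\vee(W)\ge u_S^\wedge(T)-\varepsilon\umax$ whenever $S$ affords $T$, and
\item[(b)] for cost utilities, a feasible outcome $W$ with $u_S^\vee(W)\ge(1-\varepsilon)\,u_S^\wedge(T)$ whenever $S$ affords $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a parameter $\eta>0$, let $\hat u_i(c)=\lceil m\,u_i(c)/\eta\rceil$. Run FER with the utilities $\hat u$, and let $W$ be its outcome. We have $u_i(c)\le(\eta/m)\hat u_i(c)\le u_i(c)+\eta/m$ and $|W|\le m$. So whenever $S$ affords $T$,
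\begin{equation}\label{eq:round}
u_S^\vee(W)\ \ge\ \frac{\eta}{m}\,\hat u_S^\vee(W)-\eta\ \ge\ \frac{\eta}{m}\,\hat u_S^\wedge(T)-\eta\ \ge\ u_S^\wedge(T)-\eta .
\end{equation}
For (a), take $\eta=\varepsilon\umax$. The rounded utilities are at most $\lceil m/\varepsilon\rceil$, so Theorem~\ref{thm:main} gives the running time.

For (b), take $\eta=\varepsilon B/(2n)$. Since $\umax\le B$, the rounded utilities are at most $\lceil 2nm/\varepsilon\rceil$. Let $S$ afford $T$. We may delete from $T$ all alternatives for which some member of $S$ has utility zero, after which $u_S^\wedge(T)=\cost(T)$. If $\cost(T)\ge B/(2n)$, then $\eta\le\varepsilon\cost(T)$, and \eqref{eq:round} proves the claim. If $T\subseteq W$, the claim is immediate.

In the remaining case, $\cost(T)<B/(2n)$ and there is some $c\in T\setminus W$. Rounding up does not change which utilities are positive. By Proposition~\ref{prop:stable}(b), the members of $S$ therefore have fewer than $\price(c)<B/2$ unspent coins. They own at least $B$ coins, so they have paid more than $B/2$. The alternatives they pay for thus have total cost greater than $B/(2n)$. Each of these has positive utility for some member of $S$, and this utility equals its cost. Hence $u_S^\vee(W)>B/(2n)>\cost(T)$. \qed
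\end{proof}

\subsection{Polynomial Costs}

Recall that $\cPLS$ \cite{johnson1988} consists of the local search problems in which an initial solution, the objective value, and an improving neighbor (if there is one) can be computed in polynomial time. The consequence for $\cNP$-hardness below follows the standard argument for total search problems~\cite{johnson1988,megiddo1991}.

\begin{theorem}\label{thm:pls}
For polynomial costs and general utilities, finding an outcome satisfying PJR reduces to a problem in $\cPLS$. Consequently, it is not $\cNP$-hard under polynomial-time Turing reductions unless $\cNP=\ccoNP$.
\end{theorem}

\begin{proof}
Take the fundings as solutions, the empty funding as the initial solution, and $\Phi$ as the objective. Fundings have polynomial size and can be recognized in polynomial time. Since $B$ is polynomial, Lemmas~\ref{lem:dp}(b) and~\ref{lem:sound} either produce a better funding in polynomial time or show that the current one is stable. Stable fundings satisfy PJR by Proposition~\ref{prop:stable}. This proves the first claim.

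Now suppose that a polynomial-time algorithm decides \textsc{Sat} when given any oracle that returns feasible PJR outcomes for such instances. We simulate it nondeterministically. For each new query, we guess a funding, verify that it is stable, and answer with its outcome. Some sequence of guesses passes all checks, since a funding of maximum total value is stable. Every sequence that passes is consistent with a valid oracle and thus leads to the correct answer. So unsatisfiability is in $\cNP$, and $\cNP=\ccoNP$. \qed
\end{proof}

\section{FPJR Hardness}\label{sec:fpjr}

Lemma~\ref{lem:complete} relies on the members of a group agreeing on each alternative, so that any of them can pay for any of it. FPJR also protects groups whose members value a set for different reasons. We show that this difference is enough to make the problem hard.

\begin{theorem}\label{thm:fpjr}
Unless $\cP=\cNP$, no polynomial-time voting rule satisfies FPJR, even if all costs and utilities are polynomial.
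\end{theorem}

We reduce from the following $\cNP$-complete problem~\cite{garey1979}.

\medskip
\noindent\textsc{ExactCoverBy3Sets}: Given a set $Y$ of $3r$ elements, with $r\ge1$, and a family $\mathcal Q$ of three-element subsets of $Y$, are there $r$ sets in $\mathcal Q$ whose union is $Y$?
\medskip

As in the reductions of \cite{baharav2026}, we build a default outcome that is the only proportional outcome if there is no solution, and that is not proportional if there is one.

\begin{proof}[Theorem~\ref{thm:fpjr}]
The voters are the elements of $Y$ and a set $R$ of $r$ further voters. Let $B=n=4r$ and $K=3r+2$. We create the following alternatives, where all utilities not listed are zero.
\begin{itemize}
\item For each $y\in Y$, an alternative $d_y$ of cost $1$, with utility $1$ for $y$.
\item An alternative $b$ of cost $r$, with utility $(r-1)K+1$ for each voter in $R$.
\item For each $Q\in\mathcal Q$, an alternative $c_Q$ of cost $4$, with utility $K$ for each voter in $R$ and utility $rK$ for each $y\in Q$.
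\end{itemize}
All numbers are $O(r^2)$. The default outcome is $W_0=\{b\}\cup\{d_y:y\in Y\}$. Let $W$ be any feasible outcome satisfying FPJR. We show that $W\ne W_0$ if and only if an exact cover exists, which proves the theorem.

Suppose first that an exact cover exists, and let $T$ consist of the $r$ corresponding alternatives. The group $N$ affords $T$, and every voter has utility $rK$ for $T$. However,
\[
u_N^\vee(W_0)=(r-1)K+1+3r=rK-1 .
\]
So $W_0$ violates FPJR, and $W\ne W_0$.

Conversely, suppose that $W\ne W_0$. Let $t$ be the number of alternatives $c_Q$ in $W$. Each voter $y\in Y$ affords $\{d_y\}$ on her own, so $W$ contains $d_y$ or some $c_Q$ with $y\in Q$. If $b\in W$, then
\[
\cost(W)\ \ge\ r+4t+(3r-3t)\ =\ B+t .
\]
This forces $t=0$ and hence $W=W_0$, a contradiction. So $b\notin W$. Since $R$ affords $\{b\}$, we get $tK=u_R^\vee(W)\ge(r-1)K+1$, and thus $t\ge r$. As $r$ alternatives $c_Q$ exhaust the budget, $W$ consists of exactly $r$ of them. In particular, it contains no $d_y$, so the corresponding $r$ sets cover $Y$. \qed
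\end{proof}

FJR is $\cNP$-hard to satisfy for unit costs and utilities at most $5$ \cite{baharav2026}, and EJR is $\cNP$-hard to satisfy for unit costs and utilities written in unary \cite[Thm.~4.6]{boehmer2026}. Combining these results with Theorems~\ref{thm:main} and~\ref{thm:fpjr} gives the classification.

\begin{corollary}\label{cor:four}
For inputs written in unary, PJR can be satisfied in polynomial time. Unless $\cP=\cNP$, none of FPJR, EJR, and FJR can.
\end{corollary}

\section{Discussion}

Exact PJR can be achieved for any number of voters as soon as the utilities are small. For this axiom, the weak hardness inherited from Knapsack does not force a retreat to guarantees that hold only up to one project. The barrier for sequential rules in \cite{baharav2026} is a barrier for that class of rules and not for efficient computation. Among the four axioms, this is as far as one can go.

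Two questions remain open. First, we do not know whether the $\cPLS$ entry of Table~\ref{tab:pjr} can be improved to $\cP$. With polynomial costs, each improvement can be found efficiently, but we have no polynomial bound on the number of improvements.

Second, stability does not imply EJR. Take two voters, a budget of two, unit costs, and approval preferences, with two alternatives approved by both voters and one private alternative for each. Funding the two private alternatives is stable and violates EJR. It would be valuable to have a pseudo-polynomial rule that combines exact PJR with the up-to-one guarantees of \cite{neoh2026,peters2021}.

\end{document}
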